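# Sensitivity Analysis for Arbitrary Patterns of Missing Data: Optimal Bounds via the Percentile Bootstrap

Claude

*Autonomous unpublished manuscript*

**Abstract.** Incomplete datasets usually have several variables missing in overlapping patterns, and they are usually analyzed as missing at random (MAR). We extend the odds ratio sensitivity models of Tan and of Rosenbaum to arbitrary patterns. For each model we determine the narrowest interval that can be certified without assumptions on the distribution of the full data. In the marginal model this is the identified interval, which has a closed form. In the Rosenbaum-type model the identified interval is NP-hard to approximate, even with two variables. For continuous data it is also not the attainable target: every valid confidence bound must cover the value of an explicit convex relaxation. A percentile bootstrap attains this value, which for a fixed number of patterns is approximated by a linear program of polynomial size. Finally, the two models are equivalent if and only if the patterns are monotone. For every other family of patterns, the worst-case bias of an MAR analysis has exact order $\min\{1,\log\Lambda/\sqrt\sigma\}$, where $\Lambda$ is the sensitivity parameter and $\sigma$ is the smallest probability of a complete record.

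## 1. Introduction

Multiple imputation, ignorable likelihood and inverse probability weighting (IPW) all rest on the MAR assumption of Rubin (1976). Since the data cannot confirm it, an analysis should report how far its conclusions can move when MAR fails by a given amount.

For one incompletely observed outcome, this question has a well-developed answer. Rosenbaum (1987) and Tan (2006) measured the failure by an odds ratio. Zhao, Small and Bhattacharya (2019) obtained confidence intervals in Tan's marginal model by optimizing an IPW estimator inside a percentile bootstrap. Dorn and Guo (2023) found the sharp bounds, Dorn, Guo and Kallus (2025) estimated them robustly, and Yadlowsky et al. (2022) treated Rosenbaum's model. Tan (2025) studied longitudinal treatments, which have a monotone structure.

Real records are rarely monotone. Participants miss a visit and return, and respondents skip different questions. The National Research Council (2010) named both sensitivity analysis and nonmonotone missingness as research priorities. The difficulty in combining them is that nonmonotone MAR does not factor into a sequence of one-outcome problems (Robins and Gill, 1997). The response probabilities of different patterns depend on different variables but must add up to one, so changing one of them disturbs the others. To our knowledge, neither sharp bounds nor optimal confidence intervals are available for odds ratio neighborhoods of MAR in this setting.

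In this paper we give such a theory, for any number of variables and any family of patterns that includes complete records. We consider two models. In the *marginal* model, the true mechanism is close to its own best MAR approximation. In the *Rosenbaum-type* model, it is close to some MAR mechanism. Our results are as follows.

1. **A valid interval.** A percentile bootstrap for an augmented IPW estimator has uniform asymptotic coverage in both models. It needs a working model for the response probabilities and no model for the data (Theorem 2).
2. **Optimality.** In the marginal model the interval converges to the identified interval. In the Rosenbaum-type model its endpoints converge to the values of a convex relaxation (Theorem 1). For continuous data, no valid procedure can do better, even if the best MAR approximation is known (Theorem 3). This is our main result.
3. **Computation.** The sharp bound in the Rosenbaum-type model is NP-hard to approximate. For a fixed number of patterns, the relaxation can be approximated in polynomial time (Theorem 4).
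4. **The role of monotonicity.** With monotone patterns, the bias of an MAR analysis is $O(\log\Lambda)$ however rare complete records are. Two incomparable patterns are enough to raise it to order $\log\Lambda/\sqrt\sigma$, and no family of patterns is worse (Theorem 5).

Sections 2 and 3 set up the problem and the models. Section 4 constructs the interval and proves its optimality. Section 5 compares the two models, Section 6 discusses related work and limitations, and Section 7 gives an example. Proofs are in the Appendix.

## 2. The Missing Data Problem: Background and Notation

The full data are $L=(L_1,\dots,L_d)\in[0,1]^d$, with law $p$. We observe i.i.d. copies of $O=(R,L_R)$, where $R\subseteq\{1,\dots,d\}$ is the set of recorded variables. The complete pattern is denoted by $\circ$. The possible incomplete patterns form a family $\mathcal S$ of size $K$, and sums over $r$ run over $\mathcal S$ unless stated otherwise. The family is *monotone* if it is totally ordered by inclusion. The estimand is $\mu=E f(L)$ for a given measurable $f$ with values in $[0,1]$.

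The *mechanism* is $\pi_r(L)=\Pr(R=r\mid L)$, with $\pi_\circ=1-\sum_r\pi_r$. A mechanism is MAR if each $\pi_r$ is a function of $L_r$. Statements about mechanisms are understood almost surely.

**Assumption 1 (Overlap).** The law $P$ of $O$ is also generated by a full-data law $p^*$ and an MAR mechanism $c$ with $c_\circ\ge\sigma>0$.

This does not assume that the data are MAR. On finite sample spaces every observed law has an MAR explanation (Gill, van der Laan and Robins, 1997), so the assumption there is one of overlap. We call $(p^*,c)$ the *MAR fit* of $P$. It is unique, by Theorem 5(1) with $\Lambda=1$. We write $E^*$ for expectation under $p^*$ and put $\gamma_r=c_r/c_\circ$. An MAR analysis estimates $\mu^*=E^*f$.

Suppose $\pi_\circ>0$, and let $\omega_r=\pi_r/\pi_\circ$ be the true nonresponse odds. Matching the complete records gives $\pi_\circ\,dp=c_\circ\,dp^*$. Hence $(p,\pi)$ generates $P$ if and only if

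$$
\frac{dp}{dp^*}=c_\circ\Big(1+\sum_r\omega_r\Big)
\quad\text{and}\quad
E^*[c_\circ\omega_r\mid L_r]=c_r\quad(r\in\mathcal S). \tag{1}
$$

## 3. Sensitivity models

Fix $\Lambda=e^\lambda\ge1$ and $0<\eta\le\sigma/2$. Both models require $\pi_\circ>0$.

**Definition 1 (Marginal model).** The pair $(p,\pi)$ belongs to $\mathcal E(\Lambda)$ if
$$\omega_r=w_r\,c_r/c_\circ\quad(r\in\mathcal S)$$
for some functions $w_r(L)\in[\Lambda^{-1},\Lambda]$.

**Definition 2 (Rosenbaum-type model).** The pair $(p,\pi)$ belongs to $\mathcal R(\Lambda)$ if
$$\omega_r=w_r\,a_r/a_\circ\quad(r\in\mathcal S)$$
for some MAR mechanism $a$ with $a_\circ\ge\eta$ and some functions $w_r(L)\in[\Lambda^{-1},\Lambda]$.

Both reduce to MAR at $\Lambda=1$, and $\mathcal E(\Lambda)\subseteq\mathcal R(\Lambda)$. With one missing outcome they are Tan's model and Rosenbaum's model with $\Gamma=\Lambda^2$, the latter with an overlap condition. Definition 2 is what results when an unmeasured variable shifts each multinomial logit of an MAR mechanism by at most $\lambda$.

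**Remark 1.** The fit $c$ plays the part of the propensity score. For any MAR mechanism $a$, Jensen's inequality gives
$$E\log(a_R/c_R)\le\log E(a_R/c_R)\le0 .$$
Thus $c$ is the MAR mechanism closest to the true mechanism in Kullback–Leibler divergence. It can be estimated by maximum likelihood even when MAR is false.

We write $\psi^{\mathcal E}_\Lambda(P)$ and $\psi^{\mathcal R}_\Lambda(P)$ for the sharp upper bounds. These are the suprema of $\mu$ over the members of each model that generate $P$. Lower bounds follow on replacing $f$ by $1-f$.

## 4. Confidence Interval for the Mean Response

### 4.1 Confidence interval in sensitivity analysis

**Definition 3.** A sequence of statistics $U_n$ is an *honest* upper confidence bound over a set $\mathcal M$ of pairs $(p,\pi)$ if
$$\liminf_{n\to\infty}\ \inf_{(p,\pi)\in\mathcal M}\Pr(\mu\le U_n)\ge1-\alpha .$$

Upper and lower bounds at level $\alpha/2$ give a two-sided interval. We ask for the smallest limit that an honest bound can have.

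### 4.2 The augmented IPW bounds

Let $\mathcal A=\{a\in[0,1]^{\mathcal S}:a_\circ:=1-\sum_ra_r\ge\eta\}$. For $a\in\mathcal A$ write $a_{\subseteq r}=(a_s:s\in\mathcal S,\ s\subseteq r)$.

**Definition 4.** A random vector $(L,A,W)$ is *admissible* if $L\sim p^*$, $A\in\mathcal A$, $W\in[\Lambda^{-1},\Lambda]^{\mathcal S}$, and

$$
E\Big[c_\circ(L)\,W_r\frac{A_r}{A_\circ}\ \Big|\ L_r,\,A_{\subseteq r}\Big]=c_r(L_r)\qquad(r\in\mathcal S). \tag{2}
$$

With $v=c_\circ(L)\big(1+\sum_rW_rA_r/A_\circ\big)$, define
$$\Psi_\Lambda(P)=\sup\{E[f(L)\,v]:(L,A,W)\text{ admissible}\}.$$

By (1), the members of $\mathcal R(\Lambda)$ correspond to the admissible vectors in which $W$ is a function of $L$ and each $A_r$ is a function of $L_r$. So $\Psi_\Lambda$ is obtained by allowing the reference mechanism to be random. Its objective and constraints are linear in the law of $(L,A,W)$.

Put $\varphi(t)=\max(\Lambda t,t/\Lambda)$. For functions $q_r(l_r)$, define

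$$
H^{\mathcal E}_q(O)=\sum_r1\{R=r\}\,q_r+1\{R=\circ\}\Big[f+\sum_r\gamma_r\,\varphi(f-q_r)\Big].
$$

For functions $q_r(l_r,a_{\subseteq r})$, define

$$
H^{\mathcal R}_q(O)=1\{R=\circ\}\Big[f+\max_{a\in\mathcal A}\sum_r\Big\{\gamma_r\,q_r(L_r,a_{\subseteq r})+\frac{a_r}{a_\circ}\,\varphi\big(f-q_r(L_r,a_{\subseteq r})\big)\Big\}\Big].
$$

At $\Lambda=1$, $H^{\mathcal E}_q$ is an augmented IPW score of Robins, Rotnitzky and Zhao (1994). In $H^{\mathcal R}_q$ the unknown reference mechanism is maximized out separately for each record. Both expressions are convex in $q$.

**Theorem 1 (Duality).** *Under Assumption 1:*

1. *$\psi^{\mathcal E}_\Lambda=\min_qE H^{\mathcal E}_q$. The minimum is attained when each $q_r$ is a $\Lambda/(1+\Lambda)$-quantile of $f(L)$ given $L_r$ under $p^*$.*
2. *The supremum defining $\Psi_\Lambda$ is attained, and $\psi^{\mathcal R}_\Lambda\le\Psi_\Lambda=\inf_qE H^{\mathcal R}_q$, where the infimum is over Lipschitz functions $q$.*

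Part (1) applies the argument of Dorn and Guo (2023) to each pattern in turn.

### 4.3 Constructing the confidence interval

We use a parametric working model for $c$, such as that of Sun and Tchetgen Tchetgen (2018). Let $P_n$ be the empirical measure and $P_n^\flat$ that of a bootstrap resample.

**Assumption 2.** The working model $\{c_\beta\}$ is indexed by a compact convex subset of a Euclidean space. It consists of MAR mechanisms with $c_{\beta,\circ}\ge\sigma$ whose first two derivatives in $\beta$ are uniformly bounded. Uniformly over a class $\mathcal P$ of observed laws, the estimator $\hat\beta$ and its bootstrap version $\hat\beta^\flat$ satisfy
$$\hat\beta-\beta_P=P_n\zeta_P+o_P(n^{-3/4}),\qquad \hat\beta^\flat-\beta_P=P_n^\flat\zeta_P+o_P(n^{-3/4}),$$
where the functions $\zeta_P$ have mean zero and are uniformly bounded. The MAR fit of each $P\in\mathcal P$ has mechanism $c_{\beta_P}$.

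These are the usual expansions of a regular maximum likelihood estimator, whose remainder is $O_P(1/n)$. They hold trivially when $c$ is known. No smoothness is required of $p$, $a$ or $w$.

Let $H_{q,\beta}$ denote $H^{\mathcal E}_q$ or $H^{\mathcal R}_q$, according to the model, with $\gamma$ computed from $c_\beta$. The procedure has three steps.

1. On an independent training sample of size between $\sqrt n$ and $n$, choose $\hat q$ with $|\hat q_r|\le\log n$. In the Rosenbaum-type model, $\hat q$ should be continuous in $a$.
2. In each resample of the main sample, refit $\beta$ and compute $P_n^\flat H_{\hat q,\hat\beta^\flat}$.
3. Let $U_n$ be the $(1-\alpha)$-quantile of the bootstrap distribution of this statistic, plus $n^{-2/3}$.

The term $n^{-2/3}$ removes the need for a lower bound on the variance.

**Theorem 2 (Validity and consistency of the percentile bootstrap).** *Under Assumptions 1 and 2, the following hold in either model.*

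1. *However $\hat q$ is chosen, $U_n$ is honest over the members of the model whose observed law is in $\mathcal P$.*
2. *$U_n=E[H_{\hat q,\beta_P}\mid\hat q]+O_P(n^{-1/2}\log n)$.*
3. *Let $\hat q$ minimize the training average of $H_{q,\tilde\beta}$ over functions whose supremum norm and Lipschitz constant are at most $\log n$, where $\tilde\beta$ is the training estimate. Then, for every $P\in\mathcal P$, $U_n$ converges in probability to $\psi^{\mathcal E}_\Lambda(P)$ in the marginal model and to $\Psi_\Lambda(P)$ in the Rosenbaum-type model.*

**Remark 2.** In the marginal model, the proof of part (1) does not use the last sentence of Assumption 2. Coverage therefore holds under a misspecified working model, provided $c$ is replaced by $c_{\beta_P}$ in Definition 1. This extends the parametric marginal model of Zhao et al. (2019).

### 4.4 No valid interval is narrower

In the marginal model the limit in Theorem 2 is the sharp bound, which cannot be improved. In the Rosenbaum-type model the limit is a relaxation. The next theorem shows that it cannot be improved either.

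**Theorem 3 (Optimality).** *Suppose that the patterns are nonempty and that $f$ is continuous almost everywhere. Suppose also that $p^*$ has a Lebesgue density and that every $c_r$, including $c_\circ$, is continuous and positive on $[0,1]^d$.*

*Let $\mathcal N$ be any weak neighborhood of $p^*$. Let $\mathcal M$ consist of the members of $\mathcal R(\Lambda)$ whose observed law has MAR fit $(p',c)$ for some $p'\in\mathcal N$. Then for every $n$, every statistic $U$ of $n$ observations, and every $\Lambda'\in[1,\Lambda)$,*

$$
P^n\big\{U\ge\Psi_{\Lambda'}(P)\big\}\ \ge\ \inf_{(p,\pi)\in\mathcal M}\Pr(U\ge\mu).
$$

In words, a confidence bound for $\mu$ is automatically a confidence bound for $\Psi_{\Lambda'}(P)$. This holds at every such $P$, including the smoothest ones, and it holds when $c$ is known. Since $\Psi_\Lambda$ is nondecreasing in $\Lambda$, Theorems 2 and 3 together give the following.

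**Corollary 1.** *Suppose that the conditions of Theorems 2 and 3 hold and that $\mathcal P$ contains all laws with MAR fit in $\mathcal N\times\{c\}$. Then for all but countably many $\Lambda>1$, the smallest constant to which an honest upper bound over $\mathcal R(\Lambda)$ can converge under $P$ is exactly $\Psi_\Lambda(P)$.*

The proof hides the random mechanism $A$ in the low-order digits of the data. Each $A_r$ is split into shares, one for each variable in $r$, so that a pattern can read $A_r$ exactly when it contains $r$. This turns $A$ into an MAR mechanism, and it explains the conditioning on $A_{\subseteq r}$ in (2). The shares are then masked by random pads, which a finite sample cannot detect.

### 4.5 Computing the bounds: linear programming

**Theorem 4 (Computation).** *Fix a rational $\Lambda>1$. The input consists of a finitely supported MAR fit $(p^*,c)$ and the values of $f$.*

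1. *Fix $K$, $\sigma$ and $\eta$, and let $p^*$ have $N$ support points. For $\varepsilon\in(0,1)$, there is a linear program with $O(N\varepsilon^{-K})$ variables and constraints whose value lies in $[\Psi_\Lambda,\Psi_{\Lambda+\varepsilon}]$.*
2. *There is an $\varepsilon>0$, depending only on $\Lambda$ and $\eta$, for which it is NP-hard to compute a number in $[\psi^{\mathcal R}_\Lambda-\varepsilon,\ \psi^{\mathcal R}_{\Lambda+\varepsilon}+\varepsilon]$. This holds with two variables, $\mathcal S=\{\{1\},\{2\}\}$, and $c_\circ\ge0.99$.*

Thus the relaxation that sampling uncertainty forces on us in Theorem 3 also removes the computational obstacle.

## 5. Comparison of the Two Sensitivity Models

For one missing outcome, Zhao et al. (2019, Proposition 7.1) showed that each model is contained in the other after raising the sensitivity parameter to a fixed power. We now determine when this persists.

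In $\mathcal E(\Lambda)$, (1) gives $dp/dp^*\in[\Lambda^{-1},\Lambda]$. Hence, for any patterns,
$$|\mu-\mu^*|\le\frac{\Lambda-1}{\Lambda+1}\le\frac\lambda2 .\tag{3}$$

**Theorem 5 (Sensitivity of an MAR analysis).** *Under Assumption 1:*

1. *For every $d$ and $\mathcal S$, every member of $\mathcal R(\Lambda)$ satisfies*
$$|\mu-\mu^*|\le\tfrac12\Big(\Lambda-1+\sqrt{\Lambda/\sigma}\,\sinh\lambda\Big).$$
*The same bound holds for $\Psi_\Lambda-\mu^*$.*
2. *If $\mathcal S$ is monotone, then $\mathcal R(\Lambda)\subseteq\mathcal E(\Lambda^{2K+1})$. In particular, $|\mu-\mu^*|\le(K+\frac12)\lambda$ for every $\sigma$.*
3. *If $\mathcal S$ is not monotone, then for all $\lambda\le1$ and $\sigma\le\frac12$ there are $P$, $f$ and a member of $\mathcal R(\Lambda)$ with*
$$\mu-\mu^*\ge10^{-3}\min\{1,\lambda/\sqrt\sigma\}.$$

For $\lambda\le1$ the bound in part (1) is at most $2\lambda/\sqrt\sigma$, so parts (1) and (3) match up to a universal constant.

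Taking $\sigma=\lambda^2$ in part (3) shows that an arbitrarily small departure from MAR can cause a bias of constant size. By (3), an inclusion $\mathcal R(\Lambda)\subseteq\mathcal E(\Lambda^C)$ with $C$ depending only on $\mathcal S$ therefore holds if and only if $\mathcal S$ is monotone. For nonmonotone data, the choice between Definitions 1 and 2 is a substantive one.

## 6. Discussion

### 6.1 Related frameworks of sensitivity analysis

Existing analyses of nonmonotone data include local derivatives at ignorability (Troxel, Ma and Heitjan, 2004; Xie and Qian, 2012). Others start from an identifying restriction different from MAR (Vansteelandt, Rotnitzky and Robins, 2007; Sadinle and Reiter, 2017; Chen, 2022). On a fixed finite state space, sharp bounds can be approached by polynomial programming (Duarte et al., 2024), and Simas, Wallin and Xiong (2026) give confidence sets for all compatible laws. Theorem 4 identifies a computational limit to calculating sharp bounds, and Theorem 3 a statistical limit for continuous variables.

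Zou, Hu, Kremling and Näf (2026) bound the bias of the ignorable likelihood estimator under departures from nonmonotone MAR, and the factor $\sigma^{-1/2}$ already appears in their rates. Theorem 5(1) is a bound of that kind for odds ratio models. Parts (2) and (3) determine when the factor is necessary.

### 6.2 Partially identified parameters

Several ideas in our proofs come from earlier work.

- Coverage in Theorem 2 follows from the interchange of quantile and supremum in Zhao et al. (2019). We move the supremum one step further, inside the sample average.
- Learning a dual function on separate data, so that poor learning costs only width, is the approach of Dorn et al. (2025) and Ji, Lei and Spector (2023).
- Lower bounds from undetectable fine structure go back to Robins and Ritov (1997); see also Shah and Peters (2020). We combine this idea with additive secret sharing and the one-time pad to obtain an exact limit.
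- The passage from $\psi^{\mathcal R}$ to $\Psi$ is analogous to that from Bayes Nash equilibrium to Bayes correlated equilibrium (Bergemann and Morris, 2016).

### 6.3 Limitations

Theorem 3 concerns continuous variables and procedures that leave $p$ and $a$ unrestricted. Under smoothness assumptions, or with discrete variables, smaller bounds may be attainable. The Rosenbaum-type interval needs a correct working model for $c$, although this is a restriction on the observed law only. Its computation can be exponential in $K$. We give no rate for the learning of $\hat q$, and we have not studied finite-sample performance.

## 7. Example

Two measurements are rarely taken on the same unit. Let $\mathcal S=\{\{1\},\{2\}\}$, $c_\circ=\sigma\le\frac12$ and $c_1=c_2=(1-\sigma)/2$. Let $p^*$ be uniform on the unit square, and let $f$ indicate that $L_1$ and $L_2$ fall on the same side of $\frac12$. The data then look missing completely at random, and $\mu^*=\frac12$.

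**Proposition 1.** *For $\lambda\le1$,*

$$
\psi^{\mathcal R}_\Lambda-\tfrac12\le\frac{\Lambda-1}2+\frac{\Lambda(\Lambda^2-1)}4,
\qquad
\Psi_\Lambda-\tfrac12\ge\frac1{2000}\min\Big\{1,\frac\lambda{\sqrt\sigma}\Big\}.
$$

The sharp bound is within $O(\lambda)$ of the MAR answer, uniformly in $\sigma$. By Theorem 3, an honest bound must allow for a bias of the worst-case order in Theorem 5. The gap between what is identified and what can be certified is therefore an unbounded factor, even for independent uniform variables.

## Appendix A. Proofs

We will repeatedly use a consequence of (2). Since $c_\circ W_r/A_\circ\in[\sigma/\Lambda,\Lambda/\eta]$, every admissible vector satisfies

$$
\eta c_r/\Lambda\le A_r\le\Lambda c_r/\sigma . \tag{4}
$$

In particular, $A_r=0$ exactly when $c_r=0$.

### A.1 Proof of Theorem 1

**(1)** In the marginal model, (1) says that $E^*[w_r\mid L_r]=1$ on $\{c_r>0\}$. Hence for any bounded $q$,

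$$
\mu=E^*\Big[c_\circ f+\sum_rc_r\{q_r+w_r(f-q_r)\}\Big]
\le E^*\Big[c_\circ f+\sum_rc_r\{q_r+\varphi(f-q_r)\}\Big]=EH^{\mathcal E}_q .
$$

Let $q_r$ be the stated quantile. Set $w_r=\Lambda$ where $f>q_r$ and $w_r=\Lambda^{-1}$ where $f<q_r$. By the definition of the quantile, $w_r$ can be chosen in $[\Lambda^{-1},\Lambda]$ on $\{f=q_r\}$ so that $E^*[w_r\mid L_r]=1$. This choice gives equality.

**(2)** The inequality $\psi^{\mathcal R}_\Lambda\le\Psi_\Lambda$ was noted after Definition 4. Let $\mathfrak M$ be the set of laws on $[0,1]^d\times\mathcal A\times[\Lambda^{-1},\Lambda]^{\mathcal S}$ with first marginal $p^*$. It is convex and weakly compact. For $M\in\mathfrak M$ and Lipschitz $q$, let

$$
\mathfrak L(M,q)=E_M\Big[fv+\sum_rq_r(L_r,A_{\subseteq r})\Big(c_r-c_\circ W_r\frac{A_r}{A_\circ}\Big)\Big].
$$

This is affine in each argument and continuous in $q$ for the supremum norm. It is also weakly continuous in $M$. Indeed, the integrand is a sum of products of a continuous function and a bounded function of $L$. The latter can be approximated in $L^1(p^*)$ by continuous functions, with an error uniform over $\mathfrak M$.

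Sion's (1958) theorem allows the interchange of maximum and infimum for a separately continuous concave–convex function on a product of convex sets, one of them compact. Thus
$$\max_M\inf_q\mathfrak L=\inf_q\max_M\mathfrak L .$$

Lipschitz functions determine finite signed measures. Therefore $\inf_q\mathfrak L$ equals $E_M[fv]$ if (2) holds and $-\infty$ otherwise. The choice $A=c$, $W=1$ is admissible, so the left side is $\Psi_\Lambda$ and is attained.

On the right side, the integrand equals
$$c_\circ\Big[f+\sum_r\big\{\gamma_rq_r+W_r(A_r/A_\circ)(f-q_r)\big\}\Big].$$
Maximizing over $W$ and $A$ for each $L$, with a measurable choice of maximizer, gives $\max_M\mathfrak L=EH^{\mathcal R}_q$. ∎

### A.2 Proof of Theorem 2

For parts (1) and (2), condition on the training sample and write $q=\hat q$. All bounds below are uniform over $\mathcal P$, the true mechanism and $q$.

**(1)** Let $w_r$, $\omega_r$ and $a$ belong to the true mechanism. In the marginal model, put
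$$h_\beta=\sum_r1\{R=r\}q_r+1\{R=\circ\}\Big[f+\sum_r\gamma_{r,\beta}\,w_r(f-q_r)\Big].$$
In the Rosenbaum-type model, put
$$h_\beta=1\{R=\circ\}\Big[f+\sum_r\{\gamma_{r,\beta}\,q_r+\omega_r(f-q_r)\}\Big],$$
where $q_r$ is evaluated at $(L_r,a_{\subseteq r}(L_r))$ and is thus a function of $L_r$.

In both cases $h_\beta\le H_{q,\beta}$ for every $\beta$. Also $Eh_{\beta_P}=\mu$, by the identities
$$E[1\{R=\circ\}\omega_rg(L)]=E[1\{R=r\}g(L)],\qquad E[1\{R=\circ\}\gamma_rg(L_r)]=E[1\{R=r\}g(L_r)].$$
The second is needed only in the Rosenbaum-type model. It follows that $U_n-n^{-2/3}$ is at least the $(1-\alpha)$-quantile of $T^\flat=P_n^\flat h_{\hat\beta^\flat}$.

The function $h_\beta$ and its first two derivatives in $\beta$ are $O(\log n)$. Taylor expansion and Assumption 2 give
$$T^\flat=\mu+P_n^\flat\chi+o_P(n^{-3/4}\log n),\qquad \chi=h_{\beta_P}-\mu+(E\dot h_{\beta_P})'\zeta_P .$$
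Here $E\chi=0$ and $|\chi|\le C\log n$. Let $s^2$ and $\hat s^2$ be the variance and the sample variance of $\chi$. For $s>0$,
$$E(\hat s-s)^2\le E(\hat s^2-s^2)^2/s^2\le C(\log n)^2/n,$$
and for $s=0$ the left side is zero.

We use the following bound (Goldstein, 2010). For i.i.d. centered variables with variance $s^2$ and absolute value at most $B$, the Wasserstein-1 distance between $n^{-1/2}$ times their sum and $N(0,s^2)$ is at most $B/\sqrt n$. Consequently, the law of $\sqrt nP_n\chi$ and the bootstrap law of $\sqrt n(P_n^\flat-P_n)\chi$ are both within $O_P(n^{-1/2}\log n)$ of $N(0,s^2)$.

Fix $\alpha'\in(\alpha,1)$, let $z$ be the standard normal $(1-\alpha')$-quantile, and put $\delta_n=n^{-1/6}$. On the $\sqrt n$ scale, all the errors above are $o_P(\delta_n)$. Hence the bootstrap probability of
$$\sqrt n\,(T^\flat-\mu-P_n\chi)\ge sz-\delta_n/2$$
is at least $\alpha'-o_P(1)$. With probability tending to one it exceeds $\alpha$, and then
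$$\sqrt n\,(U_n-\mu)\ge\sqrt nP_n\chi+sz+\delta_n/2 .$$
The right side is nonnegative with probability at least $1-\alpha'-o(1)$. Now let $\alpha'\downarrow\alpha$.

**(2)** We have $|H_{q,\beta}|\le C\log n$ and $|H_{q,\beta}-H_{q,\beta'}|\le C\log n\,\|\beta-\beta'\|$. So the bootstrap statistic equals $EH_{q,\beta_P}+O_P(n^{-1/2}\log n)$. By Markov's inequality, the same holds for its conditional quantile.

**(3)** The map $q\mapsto H_{q,\beta}$ is $C$-Lipschitz in the supremum norm. For fixed $\varepsilon$, the class in the statement has an $\varepsilon$-net of logarithmic size $O((\log n)^{d+K})$, by the standard covering bound for Lipschitz functions. Hoeffding's inequality, a union bound and the Lipschitz bound in $\beta$ show that the training criterion is uniformly within $o_P(1)$ of $EH_{q,\beta_P}$.

Every Lipschitz function eventually belongs to the class. In the marginal model, such functions approximate the conditional quantiles in $L^1(p^*)$. Theorem 1 and part (2) complete the proof. ∎

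### A.3 Proof of Theorem 3

Let $(L,A,W)$ be admissible at level $\Lambda'$ and attain $\Psi_{\Lambda'}(P)$. Partition $[0,1]^d$ into cubes of side $1/k$, and let $X=\lfloor kL\rfloor$ index the cube containing $L$. Let $\theta_k$ be the largest oscillation of any $\log c_r$, including $\log c_\circ$, on a cube. Then $\theta_k\to0$.

**Step 1: sharing.** Let $\mathbb T=\mathbb R/\mathbb Z$. Given $(L,A,W)$, and independently for each $r\in\mathcal S$, draw $(V_{rj})_{j\le d}$ uniformly from the vectors in $\mathbb T^d$ satisfying
$$\sum_{j\in r}V_{rj}=A_r \pmod 1 .$$
Put $V_j=(V_{rj})_{r\in\mathcal S}\in\mathbb T^K$. Fix a pattern $s$.

- If $r\subseteq s$, then $(V_{rj})_{j\in s}$ determines $A_r$, because $0\le A_r<1$.
- If $r\not\subseteq s$, then $(V_{rj})_{j\in s}$ is uniform on $\mathbb T^s$, whatever the value of $A_r$.

Therefore

$$
(V_j)_{j\in s}\ \text{ is independent of }\ (L,A,W)\ \text{ given }\ A_{\subseteq s},\ \text{ and determines }A_{\subseteq s}. \tag{5}
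$$

**Step 2: masking.** Fix an integer $m$. Any two nonatomic standard probability spaces are related by a measure-preserving Borel isomorphism (Kechris, 1995, Theorem 17.41). Let $T$ be such a map from $\{1,\dots,m\}\times\mathbb T^K$, with the uniform law, onto $[0,1)$.

Fix a table of pads $\xi=(\xi_{j,i})_{j\le d,\,i\le m}$ in $\mathbb T^K$. Draw $J_1,\dots,J_d$ uniformly from $\{1,\dots,m\}$, independently of each other and of everything else. Set
$$L'_j=\frac{X_j+T(J_j,\ V_j+\xi_{j,J_j})}{k}.$$
For fixed $\xi$, the variable $L'_j$ carries the same information as $(X_j,J_j,V_j)$.

Let $p^\xi$ be the law of $L'$, and let $P^\xi$ be the observed law generated by $(p^\xi,c)$. Since $L'$ lies in the same cube as $L$, we have $p^\xi\in\mathcal N$ for all $\xi$ and $m$ once $k$ is large.

**Step 3: a member of the model that generates $P^\xi$.** By (5), $A_r=a_r(L'_r)$ for some function $a_r$. Thus $a$ is an MAR mechanism under $p^\xi$, with $a_\circ\ge\eta$. Define

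$$
\rho_r=\frac{c_r(L'_r)}{E[c_r(L_r)\mid L'_r]},\qquad
w_r(L')=\rho_r\,\frac{E[c_\circ(L)W_r\mid L']}{c_\circ(L')} .
$$

Then $|\log\rho_r|\le\theta_k$ and $|\log w_r|\le\log\Lambda'+2\theta_k$. The latter is at most $\lambda$ for large $k$.

By (5), equation (2) remains true if we condition also on $(J_j,V_j)_{j\in r}$. Since $L'_r$ is a function of these variables and $L_r$,
$$E\big[c_\circ(L)W_rA_r/A_\circ\mid L'_r\big]=E[c_r(L_r)\mid L'_r].$$
Because $A$ is a function of $L'$, it follows that
$$E\big[c_\circ(L')\,w_r\,a_r/a_\circ\mid L'_r\big]=\rho_r\,E[c_r(L_r)\mid L'_r]=c_r(L'_r).$$
This is the compatibility condition (1) for $P^\xi$. So $(a,w)$ defines a member of $\mathcal M$ with observed law $P^\xi$ and mean

$$
\mu^\xi=E\Big[f(L')\Big\{c_\circ(L')+\sum_r\rho_r\,c_\circ(L)W_r\frac{A_r}{A_\circ}\Big\}\Big].
$$

Let $o_k(l)$ be the oscillation of $f$ on the cube containing $l$. Comparing the last display with $E[f(L)v]$ gives
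$$|\mu^\xi-\Psi_{\Lambda'}(P)|\le\varepsilon_k:=C\{\theta_k+E^*o_k(L)\}.$$
This bound does not depend on $\xi$ or $m$, and $\varepsilon_k\to0$ by dominated convergence.

**Step 4: indistinguishability.** Draw the pads independently and uniformly, and then draw $n$ independent copies of $L'$. With probability at least $1-dn^2/m$, no two copies have the same $J_j$ for any $j$. On this event no pad is used twice, so the sample has the same law as if each copy had received fresh pads.

With fresh pads, $L'$ is uniform within its cube. Its law is then the histogram $p_k$ of $p^*$. Applying the mechanism $c$ does not increase total variation, so
$$\mathrm{TV}\big(E_\xi(P^\xi)^n,\ P^n\big)\le dn^2/m+n\,\mathrm{TV}(p_k,p^*).$$

Let $\iota$ denote the infimum in the theorem. By Step 3, $(P^\xi)^n\{U\ge\Psi_{\Lambda'}(P)-\varepsilon_k\}\ge\iota$ for every $\xi$. Averaging over $\xi$ and letting $m\to\infty$ gives
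$$P^n\{U\ge\Psi_{\Lambda'}(P)-\varepsilon_k\}\ge\iota-n\,\mathrm{TV}(p_k,p^*).$$
Since $p^*$ has a density, $\mathrm{TV}(p_k,p^*)\to0$. Letting $k\to\infty$ proves the theorem. ∎

### A.4 Proof of Theorem 4

**(1)** Take an optimal admissible vector. By (4), where $c_r>0$ we can round $A_r/c_r$ down to a geometric grid with ratio $1+\varepsilon'$ and $O(1/\varepsilon')$ points. Call the rounded vector $\bar A$. Then
$$A_r/(1+\varepsilon')\le\bar A_r\le A_r,\qquad A_\circ\le\bar A_\circ\le A_\circ(1+\varepsilon'/\eta).$$

Choose $\bar W$ so that $\bar W_r\bar A_r/\bar A_\circ=W_rA_r/A_\circ$. If $\varepsilon'$ is a small multiple of $\varepsilon$, then $\bar W_r\in[(\Lambda+\varepsilon)^{-1},\Lambda+\varepsilon]$. The value is unchanged. Equation (2) still holds, because $(L_r,\bar A_{\subseteq r})$ is a function of $(L_r,A_{\subseteq r})$.

The optimum over grid-valued admissible vectors at level $\Lambda+\varepsilon$ therefore lies in $[\Psi_\Lambda,\Psi_{\Lambda+\varepsilon}]$. This optimization is a linear program in the variables $\Pr(L=l,\bar A=a)$ and $E[\bar W_r;\,L=l,\bar A=a]$.

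**(2)** We use the bipartite form of MAX-CUT, as in Alon and Naor (2006). Given a graph without isolated vertices, let the left nodes $u$ be its edges and the right nodes $v$ its vertices. Join each edge to its two endpoints by links $e=(u,v)$, with signs $s_e=+1$ and $s_e=-1$. There are $M$ links, twice the number of edges, and $\sum_es_e=0$. Moreover,
$$\mathrm{OPT}:=\max_{x_u,y_v\in[-1,1]}\sum_{e=(u,v)}s_ex_uy_v$$
is twice the maximum cut. The maximum cut is at least $M/4$, and approximating it within a ratio better than $16/17$ is NP-hard (Håstad, 2001). Hence it is NP-hard to compute $\mathrm{OPT}$ within $M/100$.

*The instance.* Let $\delta$ be a small rational constant. Implied constants below depend only on $\Lambda$ and $\eta$. The values of $L_1$ are the left nodes, the links and a symbol $*$. The values of $L_2$ are the right nodes, the links and $*$. Put $c_1=\delta$ on left nodes and $c_2=\delta$ on right nodes, and let both be zero elsewhere.

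Define the complete-case measure $Q=c_\circ p^*$ as follows.

- For each link $e=(u,v)$, the *light* cells $(u,v)$, $(u,e)$ and $(e,v)$ have mass $\kappa\delta^3$ each.
- The *heavy* cells $(u,*)$ and $(*,v)$ have masses $\kappa\deg(u)$ and $\kappa\deg(v)$.

Here $\kappa\asymp1/M$ normalizes $p^*$. Let $b=\delta(\Lambda+\Lambda^{-1})/2$ and $\rho=\delta(\Lambda-\Lambda^{-1})/2$ be the center and radius of the interval $I=[\delta/\Lambda,\delta\Lambda]$.

Set $f=0$ on heavy cells. On light cells, define $f$ by $\varphi(f)=s_e$ at $(u,v)$ and $\varphi(f)=-s_e(1+2b)$ at $(u,e)$ and $(e,v)$. This $f$ is bounded, and rescaling it to $[0,1]$ only changes constants.

*Feasible mechanisms.* Consider any sensitivity parameter in $[\Lambda,\Lambda+\delta^2]$. By (4), $a_1$ and $a_2$ vanish off the nodes. All odds $\omega_r$ are $O(1)$. Condition (1) at a left node $u$ reads
$$\deg(u)\,(\omega_1-\gamma_1)(u,*)+\delta^3\sum(\omega_1-\gamma_1)=0,$$
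where the sum is over the $2\deg(u)$ light cells with $L_1=u$. It forces
$$w_1(u,*)\,\frac{a_1(u)}{1-a_1(u)}=\delta+O(\delta^2).$$
So $a_1(u)$ is within $O(\delta^2)$ of $I$, and the same holds for $a_2(v)$.

Conversely, suppose that all $a_1(u)$ and $a_2(v)$ lie in $I$, at distance at least $C\delta^2$ from its endpoints, for a large constant $C$. Then for any allowed choice of $w$ on the light cells, the same equations determine values of $w$ on the heavy cells, and these lie in $[\Lambda^{-1},\Lambda]$.

*The objective.* We have $\mu=\int f\,dQ+\kappa\delta^3\sum_{\text{light}}f\,(\omega_1+\omega_2)$. Put $g(t)=t/(1-t)$. The maximum over $w$ of a summand is $\varphi(f)\,g(a_1+a_2)+O(\delta^3)$. With $a=a_1(u)$ and $a'=a_2(v)$, the three cells of the link $e$ contribute
$$s_e\big[g(a+a')-(1+2b)\{g(a)+g(a')\}\big]+O(\delta^3)=2s_e\big[(a-b)(a'-b)-b^2\big]+O(\delta^3).$$
Hence, throughout the stated range of the sensitivity parameter,
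$$\psi^{\mathcal R}=\int f\,dQ+\kappa\delta^3\big[2\rho^2\,\mathrm{OPT}+O(M\delta^3)\big].$$
With $\varepsilon=\delta^6$, any number in the interval of the theorem determines $\mathrm{OPT}$ within $O(M\delta)$. This is less than $M/100$ for small $\delta$. ∎

### A.5 Proof of Theorem 5

**(1)** We prove the bound for every admissible vector. In this part, sums run over all patterns with $c_r>0$, including $\circ$, and $W_\circ=1$. Put $y=c_\circ/A_\circ$. For any bounded $g_r(L_r,A_r)$, equation (2) gives

$$
E[c_rg_r]=E[y\,W_rA_r\,g_r]. \tag{6}
$$

For $r=\circ$ this holds trivially. Let
$$D=E\sum_r\frac{(c_r-A_r)^2}{A_r}=E\sum_r\frac{c_r^2}{A_r}-1,$$
which is finite by (4). Apply (6) with $g_r=c_r/A_r$ and with $g_r=1$, and subtract. Since $\sum_r(c_r-A_r)=0$, for any constant $\bar w$ we obtain
$$D=E\sum_ry\,(W_r-\bar w)(c_r-A_r).$$

Take $\bar w=1/\cosh\lambda$, so that $|W_r-\bar w|\le W_r\tanh\lambda$. Apply (6) with $g_r=|c_r-A_r|/A_r$, and then the Cauchy–Schwarz inequality:
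$$D\le\tanh\lambda\;E\sum_r\frac{c_r|c_r-A_r|}{A_r}\le\tanh\lambda\,\sqrt{(1+D)D}.$$
Therefore $D\le\sinh^2\lambda$. The term $r=\circ$ of $D$ is $E[c_\circ(y-1)^2/y]$, so $E[(y-1)^2/y]\le\sinh^2\lambda/\sigma$.

Now $v=y\sum_rW_rA_r$, so $v/y\in[\Lambda^{-1},\Lambda]$, and $Ev=1$ by (6). Consequently

$$
Ey\le\Lambda,\qquad E|v-y|\le\Lambda-1. \tag{7}
$$

By Cauchy–Schwarz, $E|y-1|\le\sqrt{\Lambda/\sigma}\,\sinh\lambda$. The claim follows from $|E[fv]-\mu^*|\le\frac12E|v-1|$.

**(2)** Order the patterns as $r_1\subset\dots\subset r_K\subset r_{K+1}=\circ$, and index $a$ and $c$ by $t$ accordingly. Put $y=c_\circ/a_\circ$ and $Y_t=E^*[y\mid L_{r_t}]$. Let $\bar a_t=\sum_{u\ge t}a_u$, and define $\bar c_t$ in the same way. Both $\bar a_{t+1}$ and $\bar c_{t+1}$ are functions of $L_{r_t}$.

Write $x\approx x'$ if $x'/\Lambda\le x\le\Lambda x'$. By (1), $a_tY_t\approx c_t$. We claim that $\bar a_tY_t\approx\bar c_t$ for all $t$. This holds with equality at $t=K+1$. If it holds at $t+1$, then conditioning on $L_{r_t}$ gives $\bar a_{t+1}Y_t\approx\bar c_{t+1}$. Adding $a_tY_t\approx c_t$ proves it at $t$.

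These three relations show that $a_t/c_t$ (where $c_t>0$) and $\bar a_t/\bar c_t$ are each within a factor $\Lambda^2$ of $\bar a_{t+1}/\bar c_{t+1}$. Iterating, $a_t/c_t$ is within a factor $\Lambda^{2K}$ of $a_\circ/c_\circ$. Hence $\omega_t$ is within a factor $\Lambda^{2K+1}$ of $\gamma_t$. The bias bound follows from (3).

**(3)** Choose incomparable patterns $r,s$ and variables $i\in r\setminus s$, $j\in s\setminus r$. Make all other variables constant, and give all other incomplete patterns probability zero. This reduces the problem to $\mathcal S=\{\{1\},\{2\}\}$.

Let $c_\circ=\sigma$ and $c_1=c_2=\kappa:=(1-\sigma)/2$. Put
$$N=\lceil\sigma^{-1/2}\rceil,\qquad t=\min\Big\{\frac12,\ \frac{\lambda}{66\sqrt\sigma}\Big\}.$$

Take a path with vertices $x_0,\dots,x_{2N+2}$, which are alternately values of $L_1$ and of $L_2$. Its edges $e_i=\{x_i,x_{i+1}\}$ are the support points of $p^*$.

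- The two end edges have mass $\frac14$ each. On them, set $y=1$.
- The edges $e_1,\dots,e_{2N}$ have mass $1/(4N)$ each. On them, set $y(e_i)=1+(-1)^it$.

Define $a$ on the vertices by $a(x_0)=\kappa$ and
$$a(x_i)+a(x_{i+1})=1-\sigma/y(e_i).$$
Then $a_\circ=\sigma/y\ge\eta$. The quantity $|a(x_i)-\kappa|$ grows by at most $2\sigma t$ across each of the $2N$ inner edges and is unchanged across the end edges. So
$$|a(x)/\kappa-1|\le16N\sigma t\le32t\sqrt\sigma<\tfrac12,$$
and $a$ is an MAR mechanism.

Let $Y(x)=E^*[y\mid x]$. It equals $1$ at every vertex, except that $Y(x_1)=1-t/(N+1)$ and $Y(x_{2N+1})=1+t/(N+1)$. Put $w(x)=\kappa/\{a(x)Y(x)\}$. Then (1) holds, and $|\log w|\le66t\sqrt\sigma\le\lambda$. We have thus constructed a member of $\mathcal R(\Lambda)$.

On an edge $\{x,x'\}$,
$$v=\frac{dp}{dp^*}=\sigma+\kappa y\Big(\frac1{Y(x)}+\frac1{Y(x')}\Big).$$
On the odd inner edges, $v\le1$. On the even inner edges, since $N\ge2$,
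$$v-1\ge(1-\sigma)\Big(\frac{1+t}{1+t/(N+1)}-1\Big)\ge\frac{2t}7 .$$
Let $f$ be the indicator of the even inner edges, which have total mass $\frac14$. Then $\mu-\mu^*\ge t/14$, which proves the claim. ∎

### A.6 Proof of Proposition 1

*The relaxation.* Draw an edge $e$ from the path law constructed in A.5. Set $F=1$ on even inner edges and $F=0$ on odd inner edges, and let $F$ be a fair coin on the end edges. Given $(e,F)$, draw $L$ uniformly from $\{f=F\}$.

Then $L$ is uniform on the square, and each of $L_1$ and $L_2$ is separately independent of $(e,F)$. Let $(A_r,W_r)$ be the value of $(a,w)$ at the endpoint of $e$ that belongs to variable $r$. By this independence, (2) follows from condition (1) for the path. Hence
$$\Psi_\Lambda-\tfrac12\ge E[(v-1)(F-\tfrac12)]\ge t/28,$$
which gives the second inequality.

*The sharp bound.* Take any member of $\mathcal R(\Lambda)$ that generates $P$. Put
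$$y=\frac{\sigma}{1-a_1(l_1)-a_2(l_2)},\qquad Y(l_1)=\int y\,dl_2 .$$
By (1), $a_1Y/c_1\in[\Lambda^{-1},\Lambda]$ almost everywhere.

Of the two points $l_1$ and $1-l_1$, the one with the larger $a_1$ has the larger $y$ for almost every $l_2$. Its value of $Y$ is larger by a factor of at most $\Lambda^2$. Therefore
$$\int|y(l_1,l_2)-y(1-l_1,l_2)|\,dl_2\le(\Lambda^2-1)\,Y(l_1).$$

The function $f-\frac12$ changes sign under $l_1\mapsto1-l_1$. So $E^*[y(f-\frac12)]\le(\Lambda^2-1)E^*y/4$. Combining this with (7) and $\mu-\frac12=E^*[v(f-\frac12)]$ gives the first inequality. ∎
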